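\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\definedterm}[1]{\emph{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\otp}{\mathrm{otp}}
\newcommand{\dual}[1]{\check{#1}}
\newcommand{\co}[1]{{\sim}#1}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Pione}{\mathbf{\Pi}^1_1}
\newcommand{\Sigmatwoone}{\mathbf{\Sigma}^2_1}
\newcommand{\Deltatwoone}{\mathbf{\Delta}^2_1}
\newcommand{\deltatwoone}{\boldsymbol{\delta}^2_1}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introtheorem}{Theorem}

\begin{document}

\begin{abstract}
  We refute the abstract Kunen--Martin conjecture. We also show that, under
  determinacy in $L(\R)$, a $\Pione$-like pointclass satisfies the
  Kunen--Martin bound if and only if it has the scale property.
\end{abstract}

\title[The Kunen--Martin theorem without scales]{The Kunen--Martin theorem
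fails without scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Work in $\mathtt{ZF} + \mathtt{DC} + \mathtt{AD}$, write $\R$ for $\N^\N$, and
identify $\R$ with its finite and countable powers. A \definedterm{pointclass}
is a family $\Gamma$ of subsets of $\R$ that contains the clopen sets and is
closed under continuous preimages. Let $\dual{\Gamma}$, $\exists \Gamma$, and
$\forall \Gamma$ denote the families of complements, projections, and
co-projections of sets in $\Gamma$. Let $\Gamma \wedge \Gamma'$ and $\Gamma \vee
\Gamma'$ denote the families of intersections and unions of a set in $\Gamma$
with a set in $\Gamma'$. We call $\Gamma$ \definedterm{non-self-dual} if $\Gamma
\neq \dual{\Gamma}$.

A \definedterm{norm} on $P \subseteq \R$ is a surjection $\phi$ from $P$ onto an
ordinal. Set $\phi(y) = \infty$ for $y \notin P$, write $x \le_\phi y$ if $x \in
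P$ and $\phi(x) \le \phi(y)$, and define $<_\phi$ similarly. If both relations
are in $\Gamma$, then $\phi$ is a \definedterm{$\Gamma$-norm}. If every set in
$\Gamma$ carries such a norm, then $\Gamma$ has the
\definedterm{prewellordering property}. A pointclass is
\definedterm{$\Pione$-like} if it is non-self-dual, has the prewellordering
property, and is closed under co-projections, countable intersections, and
countable unions.

The \definedterm{rank} of a well-founded relation on $\R$ is the least ordinal
above the ranks of all points. Let $\rho(\Gamma)$ be the supremum of the ranks
of the well-founded relations in $\Gamma$, and let $\delta(\Gamma)$ be the
supremum of the lengths of the prewellorderings in $\Gamma \cap \dual{\Gamma}$.

If a $\Pione$-like pointclass $\Gamma$ has the scale property, then its elements
are $\delta(\Gamma)$-Souslin. The Kunen--Martin theorem (see \cite[\S2G]
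{Moschovakis}) then shows that every well-founded relation in $\Gamma$, or
equivalently in $\exists \Gamma$, has rank less than $\delta(\Gamma)^+$. This is
the reason that $\boldsymbol{\delta}^1_{2n+2} = (\boldsymbol{\delta}^1_{2n+1})^+$.
The \definedterm{abstract Kunen--Martin conjecture} asserts that the same bound
holds for every $\Pione$-like pointclass. It is one of the global test problems
for the structure theory of $L(\R)$ (see \cite[\S6]{Jackson}). The closest
positive result is due to Chuang, who showed that no such $\Gamma$ contains a
strictly monotone sequence of length $\delta(\Gamma)^+$, so the bound holds for
the prewellorderings in $\Gamma$ (see \cite[Theorem 3.5]{Jackson} and the
introduction of \cite{Sargsyan}). We show that the conjecture fails just beyond
the inductive sets:

\begin{introtheorem} \label{introtheorem:counterexample}
  Suppose that $\Omega$ is the pointclass of inductive sets and $\Gamma =
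  \forall \exists (\Omega \wedge \dual{\Omega})$. Then $\Gamma$ is $\Pione$-like
  and contains a well-founded relation whose rank is a regular cardinal greater
  than $\delta(\Gamma)^+$.
\end{introtheorem}

By a \definedterm{weakly inaccessible} cardinal, we mean an uncountable regular
cardinal that is a limit of regular cardinals. In $L(\R)$, the conjecture fails
in every case that the Kunen--Martin theorem does not already cover:

\begin{introtheorem} \label{introtheorem:dichotomy}
  Suppose that $V = L(\R)$ and $\Gamma$ is a $\Pione$-like pointclass. Then
  exactly one of the following holds:
  \begin{enumerate}
    \item The pointclass $\Gamma$ has the scale property.
    \item The cardinals $\delta(\Gamma)$ and $\rho(\Gamma)$ are weakly
      inaccessible and $\delta(\Gamma) < \rho(\Gamma)$.
  \end{enumerate}
\end{introtheorem}

Our approach resembles Miller's proof of the $\kappa$-Souslin $\mathbb{G}_0$
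dichotomy \cite[\S4]{Miller}. He spreads a digraph out into simpler strata so
that each edge lies in comeagerly many of them, treats the strata uniformly, and
removes the parameter by taking traces, which preserve independence. A similar
scheme appears here twice, with other countably complete filters in place of the
comeager filter. Traces along the cone filter stratify a well-founded relation
into $\kappa$ well-founded relations of rank less than $\kappa$, where $\kappa$
has the strong partition property. We then rank the strata separately and remove
the parameter by working modulo the filter that the stratification generates.
This filter is no more complicated than the relation, but the partition property
forces the rank of the resulting order to be a larger regular cardinal.

Two further ingredients are due to Martin: the envelope of a pointclass, with
the use of the cone filter to study it, and the partition argument showing that
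ultrapowers of strong partition cardinals are cardinals (see \cite[\S\S3--4]
{Jackson}). Our filter is a relative of Woodin's reflection filter on
$\deltatwoone$ (see \cite{KoellnerWoodin}). Earlier results on the size of the
cardinals following an admissible Souslin cardinal appear in \cite
{JacksonAdmissible}.

In \S\ref{pointclasses}, we collect the facts about pointclasses that we need.
In \S\ref{stratifications}, we construct stratifications. In \S\ref{filters}, we
extend Martin's partition argument from ultrafilters to filters. Theorems \ref
{introtheorem:counterexample} and \ref{introtheorem:dichotomy} are established
in \S\ref{long} and \S\ref{lofr}.

\section{Pointclasses} \label{pointclasses}

The following standard facts can be found in \cite[\S\S4B, 4C, and 7D]
{Moschovakis} and \cite[\S2]{Jackson}.
\begin{itemize}
  \item (Wadge) If $\Gamma$ is a pointclass and $A \notin \Gamma$, then every
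    set in $\dual{\Gamma}$ is a continuous preimage of $A$. A pointclass is
    non-self-dual if and only if it has a universal set.
  \item (Moschovakis) If $\Gamma$ is $\Pione$-like, then every $\Gamma$-norm on
    a set in $\Gamma \setminus \dual{\Gamma}$ has range $\delta(\Gamma)$, every
    well-founded relation in $\dual{\Gamma}$ has rank less than $\delta(\Gamma)$,
    and $\dual{\Gamma}$ does not have the prewellordering property. In
    particular, $\rho(\dual{\Gamma}) = \delta(\Gamma)$ and $\Gamma$ contains a
    well-founded relation of rank $\delta(\Gamma)$.
  \item (The coding lemma) Suppose that $\Sigma$ is a non-self-dual pointclass
    closed under projections and finite intersections, $\eta$ is at most the
    rank of a well-founded relation in $\Sigma$, and $(Z_\xi)_{\xi < \eta}$ is a
    sequence of non-empty subsets of $\R$. Then $\Sigma$ contains a subset of
    $\bigcup_{\xi < \eta} Z_\xi$ that intersects every $Z_\xi$.
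\end{itemize}

\begin{proposition} \label{pointclasses:unfold}
  Suppose that $\Gamma$ is a pointclass. Then every well-founded relation $R \in
  \exists \Gamma$ has the same rank as one in $\Gamma$.
\end{proposition}

\begin{proof}
  Fix $Q \in \Gamma$ such that $x \mathrel{R} y \iff \exists z \ (x,y,z) \in Q$,
  and put $(x,z) \mathrel{R'} (y,z') \iff (x,y,z) \in Q$. Then $R' \in \Gamma$
  is well-founded, and by induction the $R'$-rank of $(y,z')$ is the $R$-rank of
  $y$.
\end{proof}

We call a pointclass \definedterm{inductive-like} if it is $\Pione$-like and
closed under projections. We do not require the scale property. The inductive
sets form such a pointclass (see \cite[\S7C]{Moschovakis}).

Given an inductive-like pointclass $\Omega$, we always write $\Delta = \Omega
\cap \dual{\Omega}$ and $\kappa = \delta(\Omega)$. We also fix $P \in \Omega
\setminus \dual{\Omega}$ and an $\Omega$-norm $\phi \colon P \to \kappa$. The
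sets $P_\xi = \{ u \in P \mid \phi(u) = \xi \}$ and $P_{<\xi} = \{ u \in P \mid
\phi(u) < \xi \}$ are in $\Delta$ for all $\xi < \kappa$.

A cardinal $\kappa$ has the \definedterm{strong partition property} if, whenever
the strictly increasing functions from $\kappa$ to $\kappa$ are partitioned into
two pieces, there is a set $H \subseteq \kappa$ of order type $\kappa$ such that
all strictly increasing functions from $\kappa$ to $H$ lie in the same piece.
Kechris, Kleinberg, Moschovakis, and Woodin \cite{KKMW} showed that if $\Omega$
is inductive-like, then $\kappa$ has the strong partition property and is weakly
Mahlo. In particular, it is weakly inaccessible.

The next two propositions are well known (see \cite{KSS}).

\begin{proposition} \label{pointclasses:closure}
  Suppose that $\Omega$ is inductive-like. Then:
  \begin{enumerate}
    \item The pointclass $\Omega$ is closed under unions of length $\kappa$.
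    \item The pointclass $\Delta$ is closed under complements, projections, and
      unions of length less than $\kappa$.
    \item Every cover $(A_\xi)_{\xi < \kappa}$ of $\R$ by sets in $\Delta$ has a
      proper initial segment that covers $\R$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For (1), fix a universal set $U \in \Omega$. Given sets $A_\xi \in \Omega$,
  apply the coding lemma to the sets $Z_\xi = \{ c \mid U_c = A_\xi \}$ to
  obtain $Z \in \Omega$ with $\bigcup_{\xi < \kappa} A_\xi = \bigcup_{c \in Z}
  U_c$.

  For (2), closure under complements and projections is clear. If $\eta <
  \kappa$ and $A_\xi \in \Delta$ for all $\xi < \eta$, then
  \begin{equation*}
    \textstyle x \notin \bigcup_{\xi < \eta} A_\xi \iff \forall u \in P_{<\eta}
      \ (u,x) \in \bigcup_{\xi < \eta} P_\xi \times \co{A_\xi},
  \end{equation*}
  so $\bigcup_{\xi < \eta} A_\xi \in \Delta$ by (1).

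  For (3), we can assume by (2) that the sets $A_\xi$ are pairwise disjoint. If
  unboundedly many are non-empty, then
  \begin{equation*}
    \textstyle u \notin P \iff \forall x \ (x,u) \in \bigcup_{\xi < \kappa}
      A_\xi \times \co{P_{<\xi}},
  \end{equation*}
  so $P \in \dual{\Omega}$ by (1), a contradiction.
\end{proof}

\begin{proposition} \label{pointclasses:periodicity}
  Suppose that $\Omega$ is inductive-like and $\Sigma = \exists (\Omega \wedge
  \dual{\Omega})$. Then $\Sigma$ has the prewellordering property and $\forall
  \Sigma$ is $\Pione$-like.
\end{proposition}

\begin{proof}
  Suppose that $A \in \Omega$, $B \in \dual{\Omega}$, and $\psi$ is an
  $\Omega$-norm on $A$. Let $\chi$ be the norm on $A \cap B$ obtained by
  collapsing the range of the restriction of $\psi$. Then
  \begin{equation*}
    x \le_\chi y \iff x \in B \text{ and } \bigl( x \le_\psi y \text{ or } (x
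      \in A \text{ and } y \notin B) \bigr),
  \end{equation*}
  and similarly for $<_\chi$, so $\chi$ is an $(\Omega \wedge \dual{\Omega})
  $-norm. Let $\chi'$ be the norm on the projection of $A \cap B$ induced by $x
  \mapsto \min_z \chi(x,z)$. Then $x \le_{\chi'} y \iff \exists z \forall w \
  (x,z) \le_\chi (y,w)$, and similarly for $<_{\chi'}$. As $\Omega \wedge \dual
  {\Omega}$ is closed under co-projections, it follows that $\chi'$ is a
  $\Sigma$-norm.

  The usual manipulations of quantifiers show that $\Sigma$ and $\forall \Sigma$
  have universal sets and are closed under countable intersections and unions.
  As $\Sigma$ is closed under projections, the first periodicity theorem (see
  \cite[\S6B]{Moschovakis}) transfers the prewellordering property from $\Sigma$
  to $\forall \Sigma$.
\end{proof}

\section{Stratifications} \label{stratifications}

A sequence $(A_\xi)_{\xi < \kappa}$ \definedterm{approximates} $A \subseteq \R$
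if, for every countable set $C \subseteq \R$, there exists $\xi < \kappa$ with
$A \cap C = A_\xi \cap C$. The \definedterm{envelope} of an inductive-like
pointclass $\Omega$ is the family $\Env(\Omega)$ of sets approximated by a
$\kappa$-sequence of sets in $\Delta$ (see \cite[\S3]{Jackson} and \cite
{Wilson}).

For all $x \in \R$, let $D_x$ be the countable set of reals computable from $x$.
A \definedterm{cone} is a set of the form $\{ x \in \R \mid y \in D_x \}$. The
cones generate a countably complete filter. By Martin's cone theorem, it
contains every Turing-invariant set or its complement. The \definedterm{trace}
of a set $B \subseteq \R \times \R$ is given by
\begin{equation*}
  B_* = \{ y \in \R \mid \{ x \in \R \mid y \in B_x \} \text{ contains a cone}
    \}.
\end{equation*}

Given $G \subseteq \R^\N$, we call a set $A \subseteq \R$
\definedterm{$G$-independent} if $A^\N \cap G = \emptyset$. Any countably many
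points of $B_*$ lie in a single section $B_x$. So if all of these sections are
$G$-independent, then $B_*$ is too. This is the analog of \cite[Proposition 4.3]
{Miller}. The count of the traces in the following proof uses Martin's argument
for the closure of the envelope under projections.

\begin{proposition} \label{stratifications:trace}
  Suppose that $\Omega$ is inductive-like, $A \in \Env(\Omega)$, and $G
  \subseteq \R \times \R^\N$ is Borel. Then there is a sequence $(C_\xi)_{\xi <
  \kappa}$ of sets in $\Delta$ with the following property: if $s \in \R$, $A$
  is $G_s$-independent, and $e \in A^\N$, then there exists $\xi < \kappa$ such
  that $C_\xi$ is $G_s$-independent and $e \in C_\xi^\N$.
\end{proposition}

\begin{proof}
  Fix a sequence $(A_\xi)_{\xi < \kappa}$ of sets in $\Delta$ that approximates
  $A$. Let $Q_\xi$ be the set of pairs $((s,e),x)$ for which $e \in A_\xi^\N$
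  and $A_\xi \cap D_x$ is $G_s$-independent. By Proposition \ref
  {pointclasses:closure}(2), these sets are in $\Delta$, as are the sets
  \begin{equation*}
    T_\eta = \{ t \in \R \times \R^\N \mid \forall x \exists \xi < \eta \ (t,x)
      \in Q_\xi \}
  \end{equation*}
  for all $\eta < \kappa$. Set $T = \bigcup_{\eta < \kappa} T_\eta$.

  Suppose that $A$ is $G_s$-independent and $e \in A^\N$. For all $x \in \R$,
  some $A_\xi$ agrees with $A$ on $D_x \cup e(\N)$, in which case $((s,e),x) \in
  Q_\xi$. Proposition \ref{pointclasses:closure}(3) therefore implies that
  $(s,e) \in T$.

  For all $t \in T$, define $h_t \colon \R \to \kappa$ and $B^t \subseteq \R
  \times \R$ by
  \begin{equation*}
    h_t(x) = \min \{ \xi < \kappa \mid (t,x) \in Q_\xi \} \quad \text{and} \quad
      B^t_x = A_{h_t(x)} \cap D_x.
  \end{equation*}
  If $t = (s,e)$, then every section of $B^t$ is $G_s$-independent, so $B^t_*$
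  is $G_s$-independent. Moreover, $e(\N) \subseteq A_{h_t(x)}$ for all $x$, so
  $e(\N) \subseteq B^t_*$. As $h_t$ is bounded below $\kappa$ and its level sets
  are in $\Delta$, Proposition \ref{pointclasses:closure}(2) shows that $B^t$
  and $B^t_*$ are in $\Delta$.

  It remains to enumerate the sets $B^t_*$ by a $\kappa$-sequence. Put $t
  \preceq t'$ if $h_t \le h_{t'}$ on a cone. The functions $h_t$ are Turing
  invariant, so the cone theorem and $\mathtt{DC}$ imply that $\preceq$ is a
  prewellordering of $T$. If $t \preceq t' \preceq t$, then $B^t_* = B^{t'}_*$.
  For all $\eta < \kappa$, the restriction of $\preceq$ to $T_\eta$ is in
  $\Delta$ by Proposition \ref{pointclasses:closure}(2), so its length is less
  than $\kappa$. Hence $\{ B^t_* \mid t \in T \} \cup \{ \emptyset \}$ is a
  surjective image of $\kappa \times \kappa$, and therefore of $\kappa$.
\end{proof}

\begin{proposition}[Martin] \label{stratifications:envelope}
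  Suppose that $\Omega$ is inductive-like. Then $\Env(\Omega)$ is a pointclass
  that contains $\Omega$ and is closed under complements, finite unions, and
  projections.
\end{proposition}

\begin{proof}
  Closure under complements and continuous preimages is immediate. Closure under
  finite unions follows from the fact that $|\kappa \times \kappa| = \kappa$. As
  $\kappa$ has uncountable cofinality, the sequence $(P_{<\xi})_{\xi < \kappa}$
  approximates $P$, so $\Omega \subseteq \Env(\Omega)$.

  Suppose that $A \subseteq \R \times \R$ is in $\Env(\Omega)$, and let $A'$ be
  its projection onto the first coordinate. We can assume that $A' \notin \{
  \emptyset, \R \}$. For all $s \in \R^\N$, let $G_s$ be the set of sequences
  $((y_n,z_n))_{n \in \N}$ with $y_0 \in s(\N)$. A set is $G_s$-independent if
  and only if its projection is disjoint from $s(\N)$. Let $(C_\xi)_{\xi <
  \kappa}$ be given by Proposition \ref{stratifications:trace}. If $C \subseteq
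  \R$ is countable, then there exist $s \in (\co{A'})^\N$ whose range contains
  $C \setminus A'$ and $e \in A^\N$ whose first coordinates cover $C \cap A'$.
  So the projection of some $C_\xi$ agrees with $A'$ on $C$.
\end{proof}

A \definedterm{stratification} of a well-founded relation $R$ on $\R$ is a
sequence $(R_\xi)_{\xi < \kappa}$ of well-founded relations in $\Delta$ such
that $\{ \xi < \kappa \mid e \in R_\xi^\N \}$ is stationary for all $e \in
R^\N$. We do not require that $R_\xi \subseteq R$.

\begin{proposition} \label{stratifications:existence}
  Suppose that $\Omega$ is inductive-like. Then every well-founded relation $R
  \in \Env(\Omega)$ has a stratification.
\end{proposition}

\begin{proof}
  Let $G$ be the closed set of sequences of the form $((y_{n+1},y_n))_{n \in
  \N}$. By $\mathtt{DC}$, a relation is well-founded if and only if it is
  $G$-independent. Apply Proposition \ref{stratifications:trace} to $R$ and $\R
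  \times G$, and replace each ill-founded $C_\eta$ with the empty set. Then each
  $C_\eta$ is a well-founded relation in $\Delta$, and each $e \in R^\N$ is in
  some $C_\eta^\N$.

  As $\kappa$ is weakly inaccessible, the infinite regular cardinals below it
  have an increasing enumeration $(\mu_\eta)_{\eta < \kappa}$. The sets $S_\eta
  = \{ \xi < \kappa \mid \mathrm{cf}(\xi) = \mu_\eta \}$ are pairwise disjoint.
  They are stationary, since $S_\eta$ contains the $\mu_\eta^{\text{th}}$
  element of every club. Set $R_\xi = C_\eta$ if $\xi \in S_\eta$, and $R_\xi =
  \emptyset$ if there is no such $\eta$.
\end{proof}

\section{Ranks modulo a filter} \label{filters}

Given a countably complete proper filter $F$ on $\kappa$ and $f, g \colon \kappa
\to \kappa$, write $f <_F g$ if $\{ \xi < \kappa \mid f(\xi) < g(\xi) \} \in F$,
and define $=_F$ similarly. By $\mathtt{DC}$, the relation $<_F$ is
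well-founded. Let $\norm{f}$ denote the $<_F$-rank of $f$, as in \cite
{GalvinHajnal}. It depends only on the $=_F$-class of $f$, and $\norm{f} \le
\norm{g}$ whenever $f \le g$ pointwise. The set $\gamma(F) = \{ \norm{f} \mid f
\colon \kappa \to \kappa \}$ is an ordinal, and it is a limit because $f <_F f +
1$.

For ultrafilters, the following fact is due to Martin (see \cite[\S4]{Jackson}).
What matters for us is that the linearity of $<_F$ is not needed.

\begin{proposition} \label{filters:regular}
  Suppose that $\kappa$ is an uncountable regular cardinal with the strong
  partition property and $F$ is a countably complete proper filter on $\kappa$
  that contains every club. Then $\gamma(F)$ is a regular cardinal.
\end{proposition}

\begin{proof}
  Given a cofinal set $X \subseteq \gamma(F)$, we must show that $\gamma(F) \le
  \otp(X)$. For all $f \colon \kappa \to \kappa$, set $r(f) = \otp(X \cap \norm
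  {f})$. As $X$ is cofinal in the limit ordinal $\gamma(F)$, the values of $r$
  are less than $\otp(X)$ and there is no largest one.

  For every strictly increasing $p \colon \kappa \to \kappa$ and $i < 2$, define
  $p_i \colon \kappa \to \kappa$ by $p_i(\xi) = p(2 \cdot \xi + i)$. Partition
  these functions $p$ according to whether $r(p_0) < r(p_1)$. Fix a homogeneous
  set $H \subseteq \kappa$ of order type $\kappa$, and let $h \colon \kappa \to
  H$ be its increasing enumeration. For all $f \colon \kappa \to \kappa$, define
  $f^* \colon \kappa \to \kappa$ by
  \begin{equation*}
    f^*(\xi) = h(\xi + f(\xi)).
  \end{equation*}
  Then $f \le f^*$ pointwise, so $r(f) \le r(f^*)$.

  \begin{lemma} \label{filters:sliding}
    Suppose that $f <_F g$. Then there is a strictly increasing $p \colon \kappa
    \to H$ such that $p_0 =_F f^*$ and $p_1 =_F g^*$.
  \end{lemma}

  \begin{proof}
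    Recursively define $s(\xi) = \sup \{ q(\eta) + 1 \mid \eta < 2 \cdot \xi \}$
    and
    \begin{align*}
      q(2 \cdot \xi) & = s(\xi) + f(\xi), \\
      q(2 \cdot \xi + 1) & = s(\xi) + \max \{ f(\xi) + 1, g(\xi) \}.
    \end{align*}
    As $\kappa$ is regular, both $q$ and $s$ map $\kappa$ into $\kappa$. Both
    are strictly increasing and $s$ is continuous, so the fixed points of $s$
    form a club. The set of $\xi < \kappa$ with $s(\xi) = \xi$ and $f(\xi) <
    g(\xi)$ is therefore in $F$. The function $p = h \circ q$ satisfies
    $p_0(\xi) = f^*(\xi)$ and $p_1(\xi) = g^*(\xi)$ for all such $\xi$.
  \end{proof}

  Let $f$ be the zero function, and fix $g \colon \kappa \to \kappa$ with $r(f^*)
  < r(g)$. After replacing $g$ with $g + 1$, we have $f <_F g$ and $r(f^*) <
  r(g^*)$. Lemma \ref{filters:sliding} then gives a strictly increasing $p
  \colon \kappa \to H$ with $r(p_0) < r(p_1)$. By homogeneity, every strictly
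  increasing $p \colon \kappa \to H$ has this property.

  A second application of Lemma \ref{filters:sliding} now shows that $f <_F g
  \implies r(f^*) < r(g^*)$ for all $f, g \colon \kappa \to \kappa$. By
  induction along $<_F$, it follows that $\norm{f} \le r(f^*) < \otp(X)$ for all
  $f$, so $\gamma(F) \le \otp(X)$.
\end{proof}

\section{Long well-founded relations} \label{long}

Both theorems will follow from the next fact.

\begin{proposition} \label{long:main}
  Suppose that $\Omega$ is inductive-like, $\Gamma$ is a non-self-dual
  pointclass closed under countable intersections, and
  \begin{equation*}
    \forall (\Omega \vee \dual{\Omega}) \subseteq \Gamma \subseteq \Env(\Omega).
  \end{equation*}
  Then, for every well-founded relation $R \in \Gamma$, there is a well-founded
  relation in $\Gamma$ whose rank is a regular cardinal greater than the rank of
  $R$. Moreover, $\rho(\Gamma)$ is weakly inaccessible.
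\end{proposition}

\begin{proof}
  We can assume that $R \neq \emptyset$. By Proposition \ref
  {stratifications:existence}, it has a stratification $(R_\xi)_{\xi < \kappa}$.
  Let $F$ consist of all subsets of $\kappa$ that contain a set of the form
  \begin{equation*}
    \{ \xi \in C \mid e \in R_\xi^\N \},
  \end{equation*}
  where $C \subseteq \kappa$ is a club and $e \in R^\N$. These sets are
  non-empty by the definition of a stratification. Countably many clubs
  intersect in a club, and countably many elements of $R^\N$ can be merged into
  one. So $F$ is a countably complete proper filter that contains every club,
  and $\gamma(F)$ is a regular cardinal by Proposition \ref{filters:regular}.

  \begin{lemma} \label{long:lowerbound}
    The rank of $R$ is less than $\gamma(F)$.
  \end{lemma}

  \begin{proof}
    Let $g(\xi)$ be the rank of $R_\xi$, which is less than $\kappa$ because
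    $R_\xi \in \dual{\Omega}$. For all $x \in \R$, let $f_x(\xi)$ be the
    $R_\xi$-rank of $x$. If $x \mathrel{R} y$, then $\{ \xi < \kappa \mid x
    \mathrel{R_\xi} y \} \in F$, so $f_x <_F f_y$. By induction, the $R$-rank of
    $x$ is at most $\norm{f_x}$. As $f_x <_F g$ for all $x$, the rank of $R$ is
    at most $\norm{g}$, which is less than $\gamma(F)$.
  \end{proof}

  \begin{lemma} \label{long:definability}
    There is a well-founded relation in $\exists \Gamma$ of rank $\gamma(F)$.
  \end{lemma}

  \begin{proof}
    The hypothesis that $\forall (\Omega \vee \dual{\Omega}) \subseteq \Gamma$
    says that universally quantified implications between conditions in $\Omega$
    define sets in $\Gamma$.

    Fix a set $U \subseteq \R \times (\R \times \R)$ that is universal for
    $\Omega$. Say that $c \in \R$ \definedterm{codes} $f \colon \kappa \to
    \kappa$ if $U_c = \bigcup_{\xi < \kappa} P_\xi \times P_{f(\xi)}$. By
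    Proposition \ref{pointclasses:closure}(1), every such function has a code.
    Let $K$ be the set of codes, and let $f^c$ be the function coded by $c \in
    K$. Write $u \equiv v$ if $u \le_\phi v$ and $v \le_\phi u$. Then $c \in K$
    if and only if the following hold for all $u, u', v, v' \in \R$:
    \begin{itemize}
      \item $(u,v) \in U_c \implies u, v \in P$,
      \item $u \in P \implies \exists w \ (u,w) \in U_c$,
      \item $((u,v) \in U_c$, $u \equiv u'$, and $v \equiv v') \implies (u',v')
        \in U_c$, and
      \item $(u,v), (u,v') \in U_c \implies v \equiv v'$.
    \end{itemize}
    Hence $K \in \Gamma$.

    Let $\Phi(b,e,u)$ be the conjunction of the following conditions:
    \begin{itemize}
      \item $(u,e) \in \bigcup_{0 < \xi < \kappa} P_\xi \times R_\xi^\N$, and
      \item $\forall v \ \bigl( u \le_\phi v$ or $\exists w \ ((v,w) \in U_b$
        and $w <_\phi u) \bigr)$.
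    \end{itemize}
    Let $\Psi(c,d,u)$ be the condition
    \begin{equation*}
      \exists v \exists w \ \bigl( (u,v) \in U_c, \ (u,w) \in U_d, \text{ and }
        v <_\phi w \bigr).
    \end{equation*}
    Both $\Phi$ and $\Psi$ are in $\Omega$, by Proposition \ref
    {pointclasses:closure}(1) and the closure of $\Omega$ under real
    quantifiers. If $b, c, d \in K$, then $\Phi(b,e,u)$ says that $u \in P$, the
    ordinal $\xi = \phi(u)$ is non-zero and closed under $f^b$, and $e \in
    R_\xi^\N$. For such $u$, the condition $\Psi(c,d,u)$ says that $f^c(\xi) <
    f^d(\xi)$.

    The non-zero closure points of a function from $\kappa$ to $\kappa$ form a
    club, and every club contains one of this form. So if $c, d \in K$, then
    \begin{equation*}
      f^c <_F f^d \iff \exists b \in K \, \exists e \in R^\N \, \forall u \
        (\Phi(b,e,u) \implies \Psi(c,d,u)).
    \end{equation*}
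    As $\Gamma$ is closed under countable intersections, it contains $R^\N$.
    The relation $\{ (c,d) \in K \times K \mid f^c <_F f^d \}$ is therefore in
    $\exists \Gamma$. It is well-founded and gives each $c \in K$ the rank
    $\norm{f^c}$, so its rank is $\gamma(F)$.
  \end{proof}

  Proposition \ref{pointclasses:unfold} and Lemmas \ref{long:lowerbound} and
  \ref{long:definability} yield the first assertion. It follows that
  $\rho(\Gamma) = \rho(\exists \Gamma)$ is an uncountable limit of regular
  cardinals, and that no well-founded relation in $\exists \Gamma$ has rank
  $\rho(\Gamma)$.

  The regularity of $\rho(\Gamma)$ now follows from a standard argument of
  Kunen. Suppose that $\eta < \rho(\Gamma)$ and $(\alpha_\xi)_{\xi < \eta}$ is a
  sequence of ordinals below $\rho(\Gamma)$. The pointclass $\exists \Gamma$ is
  closed under projections and finite intersections, and it has a universal set
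  $W \subseteq \R \times (\R \times \R)$. Let $Z_\xi$ be the set of $c \in \R$
  for which $W_c$ is well-founded of rank at least $\alpha_\xi$, and let $Z \in
  \exists \Gamma$ be given by the coding lemma. Then
  \begin{equation*}
    \{ ((c,x),(c,y)) \mid c \in Z \text{ and } (x,y) \in W_c \}
  \end{equation*}
  is a well-founded relation in $\exists \Gamma$ of rank at least $\sup_{\xi <
  \eta} \alpha_\xi$, so this supremum is less than $\rho(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introtheorem:counterexample}]
  By Proposition \ref{pointclasses:periodicity}, the pointclass $\Gamma$ is
  $\Pione$-like, so it contains a well-founded relation of rank $\delta(\Gamma)$.
  As it contains $\Omega$ and $\dual{\Omega}$, it also contains $\forall (\Omega
  \vee \dual{\Omega})$. By Proposition \ref{stratifications:envelope}, it is
  contained in $\Env(\Omega)$. One application of Proposition \ref{long:main}
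  gives a well-founded relation in $\Gamma$ of rank at least $\delta(\Gamma)^+$,
  and a second gives one whose rank is a regular cardinal greater than
  $\delta(\Gamma)^+$.
\end{proof}

\section{The dichotomy in $L(\R)$} \label{lofr}

Assume throughout this section that $V = L(\R)$. Let $S(\eta)$ denote the
pointclass of $\eta$-Souslin sets. Let $\mathcal{L}$ be the closed set
consisting of $\omega$ and the limits of Souslin cardinals. For all $\lambda \in
\mathcal{L}$, set $\Lambda_\lambda = \bigcup_{\omega \le \eta < \lambda}
S(\eta)$. We use the following parts of the analysis of scales and Souslin
cardinals due to Kechris, Martin, Steel, and Jackson. See \cite{MartinSteel,
Steel} for the first, and the classification of the Souslin cardinals in \cite
[\S3]{Jackson} for the second.
\begin{enumerate}
  \item[(a)] The largest element of $\mathcal{L}$ is $\deltatwoone$. The
    pointclass $\Sigmatwoone$ is inductive-like and has the scale property. The
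    pointclass $\Lambda_{\deltatwoone} = \Deltatwoone$ consists of the sets of
    reals in $L_{\deltatwoone}(\R)$, and every true $\Sigma_1$ statement with
    parameters in $\R \cup \{ \R \}$ holds in $L_{\deltatwoone}(\R)$.
  \item[(b)] Suppose that $\lambda < \lambda'$ are consecutive elements of
    $\mathcal{L}$ and $\Gamma$ is a $\Pione$-like pointclass with
    $\Lambda_\lambda \subseteq \Gamma \subseteq \Lambda_{\lambda'}$. If
    $S(\lambda)$ is not closed under co-projections, then $\Gamma$ has the scale
    property. Otherwise, $\Omega = S(\lambda)$ is inductive-like and has the
    scale property, $\Omega \cap \dual{\Omega} = \Lambda_\lambda$, and $\Gamma$
    has the scale property unless $\Gamma \subseteq \Env(\Omega)$.
\end{enumerate}

\begin{proposition} \label{lofr:gaps}
  Suppose that $\Gamma$ is a $\Pione$-like pointclass without the scale
  property. Then there is an inductive-like pointclass $\Omega$ such that
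  $\Omega \cup \dual{\Omega} \subseteq \Gamma \subseteq \Env(\Omega)$.
\end{proposition}

\begin{proof}
  We first check that every set $A \subseteq \R$ is in $\Env(\Sigmatwoone)$. Fix
  $z \in \R$ such that $A$ is definable from $z$ and ordinals over some
  $L_\beta(\R)$. The sets of reals that are so definable for some $\beta <
  \deltatwoone$ are in $\Deltatwoone$, and they can be listed in a
  $\deltatwoone$-sequence. If $C \subseteq \R$ is countable, then the existence
  of an ordinal $\beta$ and a set so definable over $L_\beta(\R)$ that meets $C$
  in $A \cap C$ is a true $\Sigma_1$ statement about $\R$ and a real coding $z$,
  $C$, and $A \cap C$. By (a), our sequence approximates $A$.

  Now let $\lambda$ be the largest element of $\mathcal{L}$ with
  $\Lambda_\lambda \subseteq \Gamma$. If $\lambda = \deltatwoone$, then set
  $\Omega = \Sigmatwoone$. Otherwise, let $\lambda'$ be the next element of
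  $\mathcal{L}$. As $\Lambda_{\lambda'}$ is closed under complements and is not
  contained in $\Gamma$, Wadge's lemma implies that $\Gamma \subseteq
  \Lambda_{\lambda'}$. So (b) applies, and we set $\Omega = S(\lambda)$.

  In both cases, $\Omega$ is inductive-like and has the scale property, and
  $\Omega \cap \dual{\Omega} \subseteq \Gamma \subseteq \Env(\Omega)$. As
  $\Gamma$ is non-self-dual, Wadge's lemma implies that it is $\Omega$, is
  $\dual{\Omega}$, or contains both. The first alternative is impossible because
  $\Gamma$ does not have the scale property, and the second because $\Gamma$ has
  the prewellordering property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{introtheorem:dichotomy}]
  If (1) holds, then $\rho(\Gamma) \le \delta(\Gamma)^+$ by the Kunen--Martin
  theorem, so (2) fails.

  Suppose that (1) fails. Let $\Omega$ be given by Proposition \ref{lofr:gaps},
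  and set $\Pi = \forall (\Omega \vee \dual{\Omega})$, so that $\Pi \subseteq
  \Gamma \subseteq \Env(\Omega)$. By Proposition \ref{pointclasses:periodicity},
  the pointclass $\dual{\Pi}$ has the prewellordering property, whereas $\dual
  {\Gamma}$ does not. So $\Gamma \nsubseteq \Pi$, and Wadge's lemma implies that
  $\dual{\Pi} \subseteq \Gamma$. As $\Env(\Omega)$ is closed under complements,
  it follows that $\Pi \subseteq \dual{\Gamma} \subseteq \Env(\Omega)$.

  Proposition \ref{long:main} therefore applies to both $\Gamma$ and $\dual
  {\Gamma}$, so $\rho(\Gamma)$ and $\rho(\dual{\Gamma}) = \delta(\Gamma)$ are
  weakly inaccessible. Its first assertion, applied to a well-founded relation
  in $\Gamma$ of rank $\delta(\Gamma)$, shows that $\delta(\Gamma) <
  \rho(\Gamma)$.
\end{proof}

By Chuang's theorem, the long relations in $\Gamma$ that we have produced cannot
be prewellorderings. One could make $<_F$ linear by extending $F$ to a countably
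complete ultrafilter, but the definition used in Lemma \ref{long:definability}
would then be lost. In particular, our argument does not decide whether
$\delta(\exists \Gamma) \le \delta(\Gamma)^+$ for every $\Pione$-like pointclass
$\Gamma$.

\end{document}
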